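\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title[Singularities of given Gorenstein parameter]{Hypersurface and complete intersection singularities of given Gorenstein parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singularities of Arnold's strange duality have Gorenstein parameter~$1$, and the largest degree among them is $42$. We use the Berglund--H\"ubsch transposition to determine the sharp bound for the ratio of the degree to a positive Gorenstein parameter in any number of variables. We prove Koll\'ar's conjectural lower bound for the volume in the case of quasismooth weighted hypersurfaces, and his conjectural gap for the log canonical threshold in the case of Newton non-degenerate singularities. We also give an explicit degree bound for isolated complete intersection singularities which does not depend on the codimension.
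\end{abstract}
\maketitle

\section*{Introduction}
The 14 weighted homogeneous singularities of Arnold's strange duality \cite{A} have Gorenstein parameter~$1$: the degree exceeds the sum of the weights by one. The eight isolated complete intersection singularities (ICIS) which Ebeling and Wall \cite{EW} added to this duality have Gorenstein parameter $1$ as well. Ebeling and Takahashi \cite{ET} explained the extended duality by the Berglund--H\"ubsch transposition \cite{BH}, and they singled out the list of \cite{EW} from infinite families by prescribing the Gorenstein parameter. The largest degree in all these lists is $42$. It belongs to the self-dual singularity $E_{12}$, given by $x^2+y^3+z^7$.

The transposition is available in every dimension. We show that it also controls the size of the corresponding lists. Let $s_1,s_2,s_3,s_4,\ldots=2,3,7,43,\ldots$ be the Sylvester sequence and put $h_n=s_1\cdots s_n$. We prove that a weighted homogeneous isolated singularity in $n$ variables of degree $d$ and Gorenstein parameter $a>0$ satisfies
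\[
d\le h_n\,a ,
\]
with equality only for $x_1^{s_1}+\cdots+x_n^{s_n}$. The inequality holds for all regular systems of weights in the sense of K.~Saito \cite{S}, including those which do not belong to any isolated singularity. For an ICIS of dimension $m$ and arbitrary codimension, we prove that all degrees are less than $2(mh_{2m}+1)a$. In each dimension, the classification for a given positive Gorenstein parameter is thus a finite problem with explicit bounds.

Lists of surface singularities in $\CC^3$ with small Gorenstein parameter are due to Saito \cite{S} and Watanabe \cite{W}, who also proved finiteness for each positive value. For well-formed quasismooth weighted complete intersections, the codimension was bounded in \cite{CCC}, and finiteness theorems were obtained in \cite{JK,C}. For $a>0$, the argument of \cite{C} uses a lower bound for the volume, which exists by \cite{HMX} but is not explicit.

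Koll\'ar proposed the Sylvester sequence as the solution of two extremal problems. The first asks for the smallest volume of a pair of general type with standard coefficients; see \cite{K1} and the introduction of \cite{HMX}. This is the higher-dimensional form of the Hurwitz bound. The second asks for the largest log canonical threshold less than $1$ of a function of $n$ variables \cite[Section~8]{K2}. The extrema exist by \cite{HMX} and \cite{dFEM}. For thresholds in three variables see \cite{K1,Ku}. For Brieskorn--Pham polynomials, both problems reduce to the theorem of Curtiss on unit fractions \cite{Cu}. We confirm the first prediction for all quasismooth weighted hypersurfaces and their quotients by diagonal symmetry groups. Weighted hypersurfaces are the main source of examples of small volume, see \cite{ETW}. We confirm the second prediction for all Newton non-degenerate functions. We do not prove either prediction in full generality, and our bound for an arbitrary ICIS is not sharp.

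The proof runs as follows. We first attach to a system of weights an invertible polynomial, possibly degenerate, whose transpose has positive weights. We then show that the existence of these dual weights forces inequalities between the sums and the products of the original ones. The argument is adapted from the one by which Averkov \cite{Av} obtained such inequalities for lattice simplices with one interior lattice point. In that setting they were combined with the Sylvester sequence by Averkov, Kr\"umpelmann and Nill \cite{AKN}. We need no hypothesis on lattice points, and we allow rectangular matrices, as in \cite{ET}. The transposition was applied to a related extremal problem by Esser \cite{Es}, who used it to compute minimal log discrepancies. For an ICIS, the main additional step is the construction of the dual weights from the Jacobian criterion. We end with examples.

\section{Systems of weights and invertible polynomials}
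We fix some notation. We write $\one=(1,\ldots,1)^T$, and we denote by $|u|$ the sum of the entries of a vector $u$. Inequalities between vectors are understood entrywise. For a real number $t$ we put $t_+=\max\{t,0\}$.

A {\em system of weights} is a tuple $W=(w_1,\ldots,w_n;d)$ of positive integers. It is {\em reduced} if these integers have no common divisor greater than $1$. We put $q_i=w_i/d$. The {\em Gorenstein parameter} of $W$ is
\[
a=d-w_1-\cdots-w_n=d\,(1-|q|).
\]
Throughout the paper we assume $a>0$. In particular, $w_i<d$ for all $i$.

\begin{definition}
A system of weights is {\em regular} if
\[
\prod_{i=1}^n\frac{1-T^{d-w_i}}{1-T^{w_i}}
\]
is a polynomial in $T$. We call it {\em admissible} if for every $i$ there is an index $\pi(i)$ such that $w_i$ divides $d-w_{\pi(i)}$.
\end{definition}

A regular system is admissible, because a primitive $w_i$-th root of unity has to be a zero of the numerator. For an admissible system and a choice of $\pi$, we have for each $i$ a monomial of degree $d$ of the form
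\begin{equation}\label{eq:mon}
x_i^{b_i}\quad\text{if }\pi(i)=i,\qquad x_i^{b_i}x_{\pi(i)}\quad\text{if }\pi(i)\ne i,
\end{equation}
where $b_i\ge1$.

Let $f$ be a weighted homogeneous polynomial with system of weights $W$ and with an isolated singularity at the origin. For each $i$, some partial derivative of $f$ does not vanish on the $x_i$-axis. Hence $W$ is admissible, and $\pi$ can be chosen so that all monomials \eqref{eq:mon} occur in $f$.

A weighted homogeneous polynomial in $n$ variables is called {\em invertible} if it has $n$ monomials and the matrix $E$ whose rows are their exponent vectors is invertible. We do not require the singularity to be isolated. The {\em Berglund--H\"ubsch transpose} is the polynomial with exponent matrix $E^T$.

\begin{proposition}\label{prop:dual}
Let $W$ be an admissible system of weights with $a>0$, and let $E$ be the exponent matrix of the monomials \eqref{eq:mon}. Then $E$ is invertible, and the solution $\lambda$ of $E^T\lambda=\one$ has positive entries. Moreover,
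\[
|\lambda|=|q|\qquad\text{and}\qquad |\det E|\le\frac1{q_1\cdots q_n}.
\]
\end{proposition}

\begin{proof}
Let $C_j=\{i\ne j\mid \pi(i)=j\}$. For $i\in C_j$ we have $1/b_i=q_i/(1-q_j)$. Since $|q|<1$, it follows that
\[
\sum_{i\in C_j}\frac1{b_i}\le\frac{|q|-q_j}{1-q_j}<1.
\]
In the variables $\mu_i=b_i\lambda_i$, the system $E^T\lambda=\one$ reads
\[
\mu_j+\sum_{i\in C_j}\frac{\mu_i}{b_i}=1,\qquad j=1,\ldots,n.
\]
It has the form $(I+B)\mu=\one$, where $B$ is a non-negative matrix whose row sums are less than~$1$. Therefore $I+B$ and $E$ are invertible. The map $\mu\mapsto\one-B\mu$ is a contraction for the maximum norm and sends $[0,1]^n$ into $(0,1]^n$. Its fixed point thus has positive entries.

From $Eq=\one$ we get $|\lambda|=\lambda^TEq=|q|$. Finally, the matrix $(E_{ij}q_j)$ is non-negative with all row sums equal to $1$. Its determinant has absolute value at most $1$, which is the last assertion.
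\end{proof}

\section{Transposition and the Sylvester sequence}
In this section, $E$ is a rectangular matrix with non-negative integer entries and without zero rows, and $c$ is a positive integer. The equations $Eq=\one$ and $E^T\lambda=\one$ for the two systems of weights are now replaced by inequalities.

\begin{definition}
The {\em value} of $E$ is the number
\begin{align*}
\gamma(E)&=\min\{\,|q| \mid q\ge0,\ Eq\ge\one\,\}\\
&=\max\{\,|\lambda| \mid \lambda\ge0,\ E^T\lambda\le\one\,\}.
\end{align*}
\end{definition}

The two expressions agree by linear programming duality. Since no row of $E$ vanishes, the conditions $\lambda\ge0$ and $E^T\lambda\le\one$ imply $\lambda\le\one$.

The next proposition is modelled on the product-sum inequalities of \cite{Av}.

\begin{proposition}\label{prop:ps}
Suppose that $\gamma(E)<c$, and let $\lambda\ge0$ satisfy $E^T\lambda\le\one$. Then
\[
\prod_{i\in K}\lambda_i\le c-\sum_{i\in K}\lambda_i
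\]
for every non-empty set $K$ of rows.
\end{proposition}

\begin{proof}
Let $K=\{1,\ldots,k\}$ and $\tau=c-\lambda_1-\cdots-\lambda_k$. We have $\tau>0$, because $|\lambda|\le\gamma(E)$. Assume that $\lambda_1\cdots\lambda_k>\tau$. Consider the open parallelepiped in $\RR^{k+1}$, with coordinates $z_0,z_1,\ldots,z_k$, given by
\[
-\lambda_i<z_i-\lambda_iz_0<\lambda_i\quad(i\in K),\qquad -1<z_1+\cdots+z_k-cz_0<1.
\]
The determinant of these $k+1$ linear forms is $\pm\tau$. So the parallelepiped has volume $2^{k+1}\lambda_1\cdots\lambda_k/\tau>2^{k+1}$. By Minkowski's theorem it contains a point $z\in\ZZ^{k+1}\setminus\{0\}$.

If $z_0=0$, then $\lambda_i\le1$ gives $z=0$. Replacing $z$ by $-z$ if necessary, we may therefore assume $z_0\ge1$. Then
\[
0<z_i<(z_0+1)\lambda_i\quad(i\in K),\qquad z_1+\cdots+z_k=cz_0.
\]
For every column $j$, the integer $\sum_{i\in K}z_iE_{ij}$ is either zero or less than
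\[
(z_0+1)\sum_{i\in K}\lambda_iE_{ij}\le z_0+1.
\]
In both cases it is at most $z_0$. Hence the vector $\lambda'$ with entries $z_i/z_0$ for $i\in K$, and $0$ otherwise, satisfies $\lambda'\ge0$, $E^T\lambda'\le\one$ and $|\lambda'|=c$. This contradicts $\gamma(E)<c$.
\end{proof}

The {\em Sylvester sequence} $(s_k)$ and the numbers $h_k$ are defined by
\[
h_0=1,\qquad s_k=h_{k-1}+1,\qquad h_k=h_{k-1}s_k\qquad(k\ge1).
\]
The $s_k$ are pairwise coprime, and $1/s_1+\cdots+1/s_k=1-1/h_k$. Put
\[
(e_1,e_2,\ldots)=\Bigl(\,\underbrace{1,\ldots,1}_{c-1},\frac1{s_1},\frac1{s_2},\ldots\Bigr).
\]
Then
\begin{equation}\label{eq:e}
e_1\cdots e_n=c-(e_1+\cdots+e_n)=\frac1{h_{n-c+1}}\qquad\text{for }n\ge c.
\end{equation}

For $c=1$, the following statement is known from the theory of unit fractions \cite{IK,So}. We follow Soundararajan's argument \cite{So}, which works for every $c$.

\begin{proposition}\label{prop:syl}
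Let $1\ge y_1\ge\cdots\ge y_n>0$ be real numbers with
\[
y_1\cdots y_k\le c-(y_1+\cdots+y_k),\qquad k=1,\ldots,n.
\]
Then $y_1+\cdots+y_n\le e_1+\cdots+e_n$. Equality holds only if $y_i=e_i$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on $n$. The cases $0\le n\le c-1$ are clear. Let $n\ge c$ and suppose that $\sum_{i=1}^n y_i\ge\sum_{i=1}^n e_i$. We have to show that $y_i=e_i$ for all $i$.

By \eqref{eq:e} we have $y_1\cdots y_n\le e_1\cdots e_n$. Let $\ell\le n$ be the largest index with $y_\ell\cdots y_n\le e_\ell\cdots e_n$. By the maximality of $\ell$, the numbers
\[
L_k=\sum_{i=\ell}^k\log\frac{e_i}{y_i},\qquad k=\ell,\ldots,n,
\]
are non-negative. Put $y_{n+1}=0$. The inequality $t-1\ge\log t$ and summation by parts give
\[
\sum_{i=\ell}^n(e_i-y_i)\ \ge\ \sum_{i=\ell}^ny_i\log\frac{e_i}{y_i}\ =\ \sum_{k=\ell}^n(y_k-y_{k+1})L_k\ \ge\ 0.
\]
The first inequality is strict unless $y_i=e_i$ for all $i\ge\ell$. By the induction hypothesis, $\sum_{i<\ell}(e_i-y_i)\ge0$, with strict inequality unless $y_i=e_i$ for all $i<\ell$. Since the total sum is not positive, neither inequality is strict.
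\end{proof}

Combining the two propositions, we obtain a gap below each integer. It depends only on the rank of the matrix.

\begin{theorem}\label{thm:gap}
Let $E$ have rank at most $n$, and let $1\le c\le n$. If $\gamma(E)<c$, then
\[
\gamma(E)\le c-\frac1{h_{n-c+1}}.
\]
\end{theorem}

\begin{proof}
The maximum defining $\gamma(E)$ is attained at a vertex $\lambda$ of the polytope $\{\lambda\ge0,\ E^T\lambda\le\one\}$. The rows of $E$ with $\lambda_i>0$ are linearly independent, since otherwise a small multiple of a relation between them could be both added to and subtracted from $\lambda$. So $\lambda$ has at most $n$ positive entries. We arrange them in decreasing order and apply Propositions~\ref{prop:ps} and~\ref{prop:syl}. This gives $|\lambda|\le e_1+\cdots+e_n$, and the claim follows from \eqref{eq:e}.
\end{proof}

\section{Hypersurface singularities}
We now return to systems of weights.

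\begin{theorem}\label{thm:hyp}
Let $(w_1,\ldots,w_n;d)$ be an admissible system of weights with Gorenstein parameter $a>0$, for instance a regular system or the system of an isolated hypersurface singularity. Then
\[
d\le h_n\,a.
\]
Equality holds if and only if, after a permutation, $w_i=d/s_i$ for all $i$. In this case every isolated singularity with these weights is isomorphic to $x_1^{s_1}+\cdots+x_n^{s_n}$.
\end{theorem}

\begin{proof}
Let $E$ and $\lambda$ be as in Proposition~\ref{prop:dual}. Since $\lambda\ge0$ and $E^T\lambda=\one$, we have
\[
\gamma(E^T)\le|\lambda|=|q|<1.
\]
We apply Proposition~\ref{prop:ps} with $c=1$ to the transposed matrix $E^T$ and to the vector $q$, which satisfies $Eq=\one$. It shows that the $q_i$, arranged in decreasing order, satisfy the hypothesis of Proposition~\ref{prop:syl}. Hence
\[
1-\frac ad=|q|\le1-\frac1{h_n},
\]
with equality exactly when $q_i=1/s_i$ for all $i$.

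Since the $s_i$ are pairwise coprime, an equation $\sum v_i/s_i=1$ with integers $v_i\ge0$ implies $s_i\mid v_i$ for all $i$. So in the case of equality the only monomials of degree $d$ are the $x_i^{s_i}$, and all of them occur in an isolated singularity.
\end{proof}

\begin{corollary}\label{cor:finite}
For given $n$ and $a>0$, there are only finitely many regular systems of weights. If $n\ge3$ and $f$ is a weighted homogeneous isolated singularity with $a>0$ and geometric genus $p_g$, then its reduced system of weights satisfies
\[
q_i>\frac1{h_np_g}\quad(i=1,\ldots,n),\qquad d<(h_np_g)^n.
\]
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:hyp}. By \cite{Wat}, the geometric genus is the number of monomials of degree at most $a$. Counting the powers of $x_i$ alone gives $p_g>a/w_i\ge1/(h_nq_i)$. For a reduced system, $d$ is the least common denominator of the entries of $q=E^{-1}\one$. So $d$ divides $\det E$, and the bound for $d$ follows from Proposition~\ref{prop:dual}.
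\end{proof}

Now let $n\ge3$, and let $f$ be a weighted homogeneous polynomial with an isolated singularity and with reduced system of weights $W$. Since $\gcd(w_1,\ldots,w_n)$ divides $d$, it equals $1$. The quotient
\[
\calX_f=[(f^{-1}(0)\setminus\{0\})/\CC^\ast]
\]
is an orbifold of dimension $n-2$. Its coarse space is a quasismooth weighted hypersurface, which need not be well-formed. By adjunction, the canonical bundle of $\calX_f$ is $\calO(a)$. For $a>0$ it is ample, and its volume is
\[
\vol(\calX_f)=\frac{a^{n-2}\,d}{w_1\cdots w_n}.
\]
Let $G_f$ be the group of diagonal matrices which leave $f$ invariant. Let $G_0$ be its subgroup generated by $(e^{2\pi\sqrt{-1}q_1},\ldots,e^{2\pi\sqrt{-1}q_n})$. It has order $d$, and $G_f/G_0$ acts on the coarse space of $\calX_f$.

\begin{theorem}\label{thm:vol}
If $a>0$, then
\[
\vol(\calX_f)\ \ge\ \frac{[G_f:G_0]}{h_n^{\,n-2}}.
\]
Equality holds if and only if $f=x_1^{s_1}+\cdots+x_n^{s_n}$ up to a permutation and a rescaling of the variables.
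\end{theorem}

\begin{proof}
Choose the monomials \eqref{eq:mon} among those of $f$. The diagonal matrices which fix them form a group of order $|\det E|$, and this group contains $G_f$. By Proposition~\ref{prop:dual},
\[
\vol(\calX_f)=\Bigl(\frac ad\Bigr)^{n-2}\frac1{d\,q_1\cdots q_n}\ \ge\ \Bigl(\frac ad\Bigr)^{n-2}\,[G_f:G_0].
\]
Theorem~\ref{thm:hyp} gives the inequality and shows that equality is possible only for the stated polynomial. For this polynomial we have $a=1$, $d=h_n$ and $G_f=G_0$, so equality does hold.
\end{proof}

The volume of $\calX_f$ is the volume of $K+\Delta$ on its coarse space, where $\Delta$ is the branch divisor with its standard coefficients $1-1/r$. The quotient of this pair by a subgroup of $G_f/G_0$ has volume at least $\vol(\calX_f)/[G_f:G_0]$. By Theorem~\ref{thm:vol}, each such pair of dimension $k=n-2$ has volume at least $h_{k+2}^{-k}$. This is the volume of Koll\'ar's example, the projective space of dimension $k$ with $k+2$ general hyperplanes of orders $s_1,\ldots,s_{k+2}$.

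\section{Log canonical thresholds}
We write $\lct$ for the log canonical threshold at the origin of $\CC^n$. For a non-zero germ $f\colon(\CC^n,0)\to(\CC,0)$, let $\mathfrak a_f$ be the ideal generated by the monomials which occur in $f$, and let $\Gamma_+(f)$ be its Newton polyhedron.

We use two results of Howald \cite{H1,H2}. If a non-zero proper ideal $\mathfrak a$ is generated by monomials with exponent matrix $E$, then $\lct(\mathfrak a)=\gamma(E)$. If $f$ is non-degenerate with respect to $\Gamma_+(f)$, then $\lct(f)=\min\{1,\lct(\mathfrak a_f)\}$.

\begin{theorem}\label{thm:lct}
\begin{enumerate}
\item[{\rm (i)}] For $c=1,\ldots,n$, no monomial ideal in $n$ variables has its log canonical threshold in the open interval $(c-1/h_{n-c+1},\,c)$.
\item[{\rm (ii)}] If $\one\notin\Gamma_+(f)$ in some system of local coordinates, then $\lct(f)\le1-1/h_n$.
\item[{\rm (iii)}] If $f$ is Newton non-degenerate and $\lct(f)<1$, then $\lct(f)\le1-1/h_n$.
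\end{enumerate}
All these bounds are sharp.
\end{theorem}

\begin{proof}
Assertion (i) is Theorem~\ref{thm:gap}. Let $E$ be the exponent matrix of a finite set of monomial generators of $\mathfrak a_f$. The point $\one$ lies in $\Gamma_+(f)$ exactly when there is a vector $\lambda\ge0$ with $|\lambda|=1$ and $E^T\lambda\le\one$. So the hypotheses of (ii) and of (iii) both imply $\lct(\mathfrak a_f)<1$. Since $f\in\mathfrak a_f$, we have $\lct(f)\le\lct(\mathfrak a_f)$, and both assertions follow from (i).

The bound in (i) is attained by the ideal
\[
\bigl(x_1,\ldots,x_{c-1},x_c^{s_1},\ldots,x_n^{s_{n-c+1}}\bigr).
\]
The bounds in (ii) and (iii) are attained by $x_1^{s_1}+\cdots+x_n^{s_n}$.
\end{proof}

\section{Complete intersection singularities}
Let $f_1,\ldots,f_c\in\CC[x_1,\ldots,x_N]$ be weighted homogeneous of degrees $d_1\le\cdots\le d_c$ with respect to positive integer weights $w_1\le\cdots\le w_N$. We assume that they define an ICIS $X$ of dimension $m=N-c\ge1$. Thus their Jacobian matrix has rank $c$ at every point of $X\setminus\{0\}$. We also assume that no $f_j$ has a linear term. The Gorenstein parameter of $X$ is
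\[
a=d_1+\cdots+d_c-w_1-\cdots-w_N,
\]
and we continue to assume $a>0$.

Let $\Supp(f_j)\subset\ZZ^N$ be the set of exponents of $f_j$. For $u\in\RR^N$ with $u\ge0$, put
\[
o_j(u)=\min\{u\cdot v\mid v\in\Supp(f_j)\}.
\]
For $K\subset\{1,\ldots,N\}$, let $\CC^K$ be the coordinate subspace on which the $x_i$ with $i\notin K$ vanish. The individual hypersurfaces $f_j=0$ may be very singular away from $X$. The positive parts in the next inequality allow for this.

\begin{proposition}\label{prop:icis}
For every $u\ge0$ we have
\[
|u|+\sum_{j=1}^c\bigl(d_j-o_j(u)\bigr)_+\ \ge\ |w|.
\]
\end{proposition}

\begin{proof}
Write $o_j=o_j(u)$. For $\theta\ge0$, let $K(\theta)=\{i\mid u_i\le\theta w_i\}$. Since $X\ne\{0\}$, there is a smallest $\theta_0\ge0$ with $X\cap\CC^{K(\theta_0)}\ne\{0\}$. Put $r=\min\{1,\theta_0\}$.

(1) Let $0\le\theta<r$, and let $J(\theta)$ be the set of those $j$ for which $f_j$ does not vanish identically on $\CC^{K(\theta)}$. For a positive integer $b$, let $K'$ be the set of $i\in K(\theta)$ with $w_i\ge b$. Since $X\cap\CC^{K'}=\{0\}$, at least $\#K'$ of the polynomials $f_j$ are non-zero on $\CC^{K'}$. Their indices lie in $J(\theta)$, and their degrees are at least $b$. Summing over $b$, we get
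\[
\sum_{j\in J(\theta)}d_j\ \ge\sum_{i\in K(\theta)}w_i.
\]
For $j\in J(\theta)$ we have $o_j\le\theta d_j$. Therefore integration over $0\le\theta<r$ yields
\begin{equation}\label{eq:A}
\sum_{j=1}^c(rd_j-o_j)_+\ \ge\ \sum_{i=1}^N(rw_i-u_i)_+.
\end{equation}
If $r=1$, this proves the proposition.

(2) Let $r<1$. Choose a point $p\ne0$ in $X\cap\CC^{K(r)}$. The Jacobian matrix has rank $c$ at $p$. So there are distinct indices $i(1),\ldots,i(c)$ with $(\partial f_j/\partial x_{i(j)})(p)\ne0$. Then $f_j$ contains a monomial $x^v$ which is the product of $x_{i(j)}$ and a monomial in the variables indexed by $K(r)$. Since $u_i-rw_i\le0$ for $i\in K(r)$, we have
\[
o_j-rd_j\le(u-rw)\cdot v\le u_{i(j)}-rw_{i(j)}.
\]
It follows that
\begin{equation}\label{eq:B}
\sum_{j=1}^c(o_j-rd_j)_+\ \le\ \sum_{i=1}^N(u_i-rw_i)_+.
\end{equation}
Subtracting \eqref{eq:B} from \eqref{eq:A} gives $\sum_j(rd_j-o_j)\ge r|w|-|u|$. Hence
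\[
|u|+\sum_{j=1}^c(d_j-o_j)\ \ge\ r|w|+(1-r)\sum_{j=1}^cd_j\ =\ |w|+(1-r)a\ \ge\ |w|.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:icis}
Let $X$ be a weighted homogeneous ICIS as above, of dimension $m$ and with Gorenstein parameter $a>0$. Let $c'$ be the number of indices $j$ with $d_j<d_c$. Then
\begin{enumerate}
\item[{\rm (i)}] $d_1\le h_{m+1+c'}\,a$,
\item[{\rm (ii)}] $c\le m+2a/d_1$,
\item[{\rm (iii)}] $d_1\le h_{2m}\,a$ and $d_c<2(mh_{2m}+1)\,a$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We construct the dual weights. We introduce a variable $\lambda_{j,v}\ge0$ for each $j$ and each $v\in\Supp(f_j)$, and we put $t_j=\sum_v\lambda_{j,v}$. Consider the problem of maximizing $\sum_jd_jt_j$ subject to
\begin{equation}\label{eq:LP}
\sum_{j,v}\lambda_{j,v}\,v\le\one,\qquad t_j\le1\quad(j=1,\ldots,c).
\end{equation}
The dual problem is to minimize $|u|+|z|$ over $u\ge0$ and $z\ge0$, subject to $u\cdot v+z_j\ge d_j$ for all $j$ and all $v\in\Supp(f_j)$. By Proposition~\ref{prop:icis}, its value is at least $|w|$. So there is a solution $\lambda$ of \eqref{eq:LP} with $\sum_jd_jt_j\ge|w|$, that is, with $\sum_jd_j(1-t_j)\le a$. Since $1-t_j\ge0$ and $d_j\ge d_1$, we obtain
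\begin{equation}\label{eq:lower}
|\lambda|\ge c-\frac a{d_1}.
\end{equation}

(2) We prove (i). Let $E$ be the matrix whose rows, indexed by the pairs $(j,v)$, are the exponent vectors of the monomials of
\[
y_1f_1,\ \ldots,\ y_{c'}f_{c'},\ f_{c'+1},\ \ldots,\ f_c,
\]
where $y_1,\ldots,y_{c'}$ are new variables. It has $N+c'$ columns, and $E^T\lambda\le\one$ by \eqref{eq:LP}. Give $x_i$ the weight $w_i/d_c$ and $y_j$ the weight $1-d_j/d_c$. These weights form a vector $q\ge0$ with $Eq=\one$ and $|q|=c-a/d_c$. Thus $\gamma(E)<c$. Theorem~\ref{thm:gap}, applied with $n=N+c'$, gives
\[
|\lambda|\le\gamma(E)\le c-\frac1{h_{m+1+c'}}.
\]
Together with \eqref{eq:lower}, this is (i).

(3) Since there are no linear terms, we have $|v|\ge2$ for all exponents $v$. So \eqref{eq:LP} implies $2|\lambda|\le N=m+c$. Together with \eqref{eq:lower}, this is (ii).

If $d_1>2a$, then (ii) gives $c\le m$. Hence $c'\le m-1$, and (i) gives $d_1\le h_{2m}a$. If $d_1\le2a$, this inequality is trivial.

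(4) It remains to bound $d_c$. We first show that
\begin{equation}\label{eq:match}
w_{m+j}<d_j,\qquad j=1,\ldots,c;
\end{equation}
compare \cite[\S18]{IF}. Suppose that $d_j\le w_{m+j}$. Then $f_1,\ldots,f_j$ do not involve the variables $x_{m+j},\ldots,x_N$. On the corresponding coordinate subspace, which has dimension $c-j+1$, these polynomials and their differentials vanish. The other $c-j$ polynomials have a common zero $p\ne0$ in this subspace. This contradicts the assumption on the rank of the Jacobian matrix.

By \eqref{eq:match}, we have $w_i<d_1$ for $i\le m$, and
\[
d_c-w_N\le\sum_{j=1}^c(d_j-w_{m+j})=a+w_1+\cdots+w_m<a+md_1.
\]
If the $x_N$-axis is not contained in $X$, then some $f_j$ contains a power $x_N^k$ with $k\ge2$. In this case $w_N\le d_c/2$. If the axis is contained in $X$, then the differential of $f_1$ does not vanish identically on it. So $f_1$ involves $x_N$, and $w_N<d_1$. In both cases
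\[
d_c<2(a+md_1)\le2(mh_{2m}+1)\,a.
\qedhere
\]
\end{proof}

\begin{corollary}
For given $m\ge1$ and $a>0$, the weighted homogeneous ICIS of dimension $m$ with Gorenstein parameter $a$, defined by equations without linear terms, have only finitely many systems of weights and degrees. The codimension is at most $m+a$, and all weights and degrees are less than $2(mh_{2m}+1)a$.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:icis}, from $d_1\ge2$ and from \eqref{eq:match}.
\end{proof}

If all degrees are equal, then Theorem~\ref{thm:icis}(i) gives the same constant $h_{m+1}$ as for hypersurfaces of dimension $m$. The complete intersections of \cite{ET} are hypersurfaces in the toric varieties $XY=W^2$ and $XY=ZW$ in $\CC^4$. The sharp constant also holds in this situation.

Let $\sigma$ be a strongly convex rational cone of dimension $n$ in $\RR^n$, with primitive ray generators $\nu_1,\ldots,\nu_\ell$. Assume that the affine toric variety $V=\operatorname{Spec}\CC[\sigma^\vee\cap\ZZ^n]$ is Gorenstein. Then there is a lattice point $\rho$ with $\rho\cdot\nu_k=1$ for all $k$. A lattice point $w$ in the interior of $\sigma$ defines a positive grading of $\CC[V]$. The Gorenstein parameter of a homogeneous hypersurface of degree $d$ in $V$ is $a=d-\rho\cdot w$.

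\begin{theorem}\label{thm:toric}
Let $f\in\CC[V]$ be a non-zero homogeneous function of degree $d$ whose zero scheme is smooth outside the torus fixed point. If $a>0$, then $d\le h_n\,a$.
\end{theorem}

\begin{proof}
Let $E$ be the matrix with entries $v\cdot\nu_k$, where $v$ runs through the exponents of $f$. Its rank is at most $n$. For $u\in\sigma$, put $o(u)=\min_v v\cdot u$. If $u=\sum_kq_k\nu_k$ with $q\ge0$, then $|q|=\rho\cdot u$, and the condition $Eq\ge\one$ means $o(u)\ge1$. Taking $u=w/d$ shows that $\gamma(E)\le1-a/d$. By Theorem~\ref{thm:gap}, it suffices to prove that equality holds.

Any $u\in\sigma$ can be written as $u=\theta w+u'$, with $\theta\ge0$ and $u'$ in the relative interior of a proper face $\sigma'$ of $\sigma$. We claim that $o(u')\le\rho\cdot u'$. This is clear if $o(u')=0$. Otherwise $f$ vanishes on the torus orbit of $\sigma'$, which is not the fixed point. Along this orbit the Cartier divisor $f=0$ is smooth, so $V$ is smooth there as well. In the chart $\CC^k\times(\CC^\ast)^{n-k}$ defined by $\sigma'$, the function $f$ then has a monomial of total degree one in the first $k$ coordinates. The order of this monomial with respect to $u'$ is one of the coefficients of $u'$ in the ray generators of $\sigma'$. The sum of these coefficients is $\rho\cdot u'$, and the claim follows.

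Since $o(u)=\theta d+o(u')$, we conclude that
\[
\rho\cdot u\ \ge\ \theta(d-a)+o(u')\ \ge\ \Bigl(1-\frac ad\Bigr)\,o(u).
\]
Thus $\gamma(E)\ge1-a/d$.
\end{proof}

\section{Examples}
The first extremal singularities of Theorems~\ref{thm:hyp}, \ref{thm:vol} and \ref{thm:lct} are listed in Table~\ref{TabSyl}, together with their reduced degrees and their Milnor numbers. Each of them has Gorenstein parameter~$1$ and coincides with its transpose. For $n=3$ we obtain $E_{12}$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $f$ & $d=h_n$ & $\mu$\\
\hline
3 & $x_1^2+x_2^3+x_3^7$ & 42 & 12\\
4 & $x_1^2+x_2^3+x_3^7+x_4^{43}$ & 1806 & 504\\
5 & $x_1^2+x_2^3+x_3^7+x_4^{43}+x_5^{1807}$ & 3263442 & 910224\\
\hline
\end{tabular}
\end{center}
\caption{The extremal singularities}\label{TabSyl}
\end{table}

\begin{example}
(a) For the singularity $E_{13}$, given by $x^2+y^3+yz^5$, we have
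\[
q=\Bigl(\frac12,\frac13,\frac2{15}\Bigr),\qquad \lambda=\Bigl(\frac12,\frac4{15},\frac15\Bigr).
\]
The vector $\lambda$ of Proposition~\ref{prop:dual} consists of the weights of the strange dual $Z_{11}$.

(b) Ivlev's system $(1,24,33,58;265)$ is regular but does not belong to an isolated singularity, see \cite{HZ}. It is covered by Theorem~\ref{thm:hyp} through the degenerate invertible polynomial
\[
x_1^{265}+x_2^{11}x_1+x_3^8x_1+x_4^4x_3.
\]

(c) The ICIS $J'_9$ of \cite{EW,ET} is given by
\[
XY-W^2=XW+Y^3+Z^2=0.
\]
The variables $X,Y,Z,W$ have weights $10,6,9,8$, and the degrees are $16$ and $18$. The five monomials, in the order written, have dual weights
\[
\frac23,\ \frac13;\qquad \frac13,\ \frac19,\ \frac12.
\]
This solves \eqref{eq:LP} with $t_1=1$ and $t_2=17/18$.

(d) Let $1\le c\le m+1$. Consider $c$ general linear combinations of powers of $m+c$ variables, where $2c-2$ exponents are equal to $2$ and the others are $s_1,\ldots,s_{m-c+2}$. They define an ICIS of dimension $m$ with $a=1$, all of whose degrees equal $h_{m-c+2}$. So doubly exponential growth in $m$ occurs in every fixed codimension. The case $c=m+1$ shows that the bound $c\le m+a$ is attained.
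\end{example}

\end{document}
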